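\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Aumann Plausibility without a Common\\ Predictive Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks which sets of priors are preserved by conditional Gamma-minimax decision making. Lim (2026) answers the question when the parameter space is compact and all priors make the same prediction about the data. We remove both hypotheses. For every dominated likelihood, a prior set is preserved if and only if it combines separate restrictions on the identified sets with a set of reduced-form priors that is itself preserved. When the sampling distributions have the same null sets, there are exactly three possibilities: the reduced-form prior is known, it is unrestricted apart from where it is concentrated, or it ranges over an interval of distributions on two points. We determine exactly which likelihoods obey this trichotomy. With finitely many identified sets, we classify the preserved prior sets for every likelihood.
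\end{abstract}

\section{Introduction}

A decision maker (DM) who holds several priors often acts by updating each of them and guarding against the worst posterior. This is the conditional $\Gamma$-minimax criterion. Seen from before the data arrive, it lets an adversary use a different prior after each realization. It can therefore bring in beliefs about the parameter that the DM never held. \cite{Lim} calls a prior set \emph{Aumann plausible} when this does not happen. Theorem~1 of that paper identifies Aumann plausibility with \emph{partially identified ambiguity}: the DM has one prior over the reduced-form parameter, and she restricts the conditional distribution on each identified set separately.

That theorem assumes a compact parameter space and \emph{consistency}, meaning that all priors induce the same predictive distribution of the data. Consistency is restrictive, because it rules out ambiguity about anything the data can reveal. Unconditional Kullback--Leibler neighborhoods, $\epsilon$-contamination classes and moment classes typically violate it. The question of whether conditioning preserves the prior set is just as meaningful for these classes. We answer it without consistency, without compactness, and without continuity of the likelihood.

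Our first result holds for every dominated likelihood (Theorem~\ref{thm:reduction}). A prior set is Aumann plausible if and only if two conditions hold. The conditional distributions must be restricted separately across identified sets and independently of the reduced-form prior, and the set of reduced-form priors must itself be Aumann plausible. Under consistency this gives Lim's theorem.

Our main result then lists the possibilities (Theorem~\ref{thm:main}). Three classes of prior sets are always Aumann plausible. In the first, the reduced-form prior is known. In the second, it is unrestricted apart from the set on which it is concentrated. In the third, it ranges over an interval of distributions on two points. There are no others if and only if the likelihood satisfies an explicit condition on triples of densities, which we call nondegeneracy. Every model whose sampling distributions have the same null sets is nondegenerate. With a positive likelihood, the DM learns nothing under the second class. Apart from the two-point case, a DM who wants both Aumann plausibility and learning must therefore have a single reduced-form prior. Consistency becomes a conclusion.

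Degenerate likelihoods admit further prior sets. When there are finitely many identified sets, we find all of them (Theorem~\ref{thm:finite}). One case is left without an explicit list: a degenerate likelihood with infinitely many identified sets. There, Theorem~\ref{thm:reduction} only reduces the question to the reduced form.

\subsection{Related Literature}

The closest work is \cite{Lim}, from which we take the problem, the notion of Aumann plausibility, and the pasting argument in Lemma~\ref{lem:slice}. Partially identified ambiguity extends the prior class of \cite{GK}. \cite{LimPark} study dynamically consistent statistical criteria more broadly.

In the multiple priors model of \cite{GS}, dynamic consistency corresponds to rectangularity of the joint belief set \citep{ES}; see also \cite{GH} and \cite{Ellis}. Aumann plausibility is weaker, since it only asks that passing to the rectangular hull leave the marginals on the parameter unchanged. Dilation \citep{SW} is one way in which it can fail. That vacuous priors can prevent learning is well known \citep{Piatti,GM}.

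Our proofs use several ideas from other fields. Operators lying between zero and the identity on an Archimedean ordered vector space commute \citep{Wils}, and Lemma~\ref{lem:cone} is a Hilbert space version of this fact. We pass from local to global statements using the variational principle of \cite{Ekeland} and the first-order condition for reverse information projections \citep[see][]{CM}. Modules come from graph decomposition \citep{Gallai}. The relation \eqref{eq:triple} is the commutation relation that appears in the study of Gaudin subalgebras \citep{AFV}, and the vectors $1/(u-c)$ in Lemma~\ref{lem:finite} are familiar from elliptic coordinates on spheres \citep[see][]{SV}.

Section~\ref{sec:example} gives examples and Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} states the theorems, Section~\ref{sec:discussion} applies them, and Section~\ref{sec:conclusion} concludes. The appendices contain the proofs.

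\section{Motivating Example}\label{sec:example}

In each case below the parameter is point identified and consistency fails. We select one posterior after each realization, average them under one of the DM's predictive distributions, and ask whether the result is one of her priors.

\subsection{Two Parameter Values}

Let $\Theta=\{1,2\}$. A binary signal equals $y_1$ with probability $3/4$ under $\theta=1$ and $1/4$ under $\theta=2$. Suppose that $\pi(1)\in[1/4,1/2]$. The posterior probability of $\theta=1$ ranges over $[1/2,3/4]$ after $y_1$ and over $[1/10,1/4]$ after $y_2$. The predictive probability of $y_1$ ranges over $[3/8,1/2]$. The averaged posteriors therefore run from $\frac38\cdot\frac12+\frac58\cdot\frac1{10}=\frac14$ to $\frac12\cdot\frac34+\frac12\cdot\frac14=\frac12$. The prior set is preserved, although it has many reduced-form priors.

\subsection{Three Parameter Values}

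Now let $\Theta=\{1,2,3\}$, let $y_1$ have probability $\theta/4$, and suppose that the only restriction is $\pi(2)\le1/2$. The prior $(\frac12,\frac12,0)$ gives $\theta=2$ probability $2/3$ after $y_1$. The prior $(0,\frac12,\frac12)$ does the same after $y_2$. Every average of these posteriors violates the restriction. Theorem~\ref{thm:main} shows that, under this likelihood, every restriction fails unless it fixes the prior or excludes a parameter value.

\subsection{Conclusive Evidence}\label{sec:conclusive}

Keep $\Theta=\{1,2,3\}$, but suppose that the experiment is inconclusive with probability $1/\theta$ and reveals $\theta$ otherwise. Let $g(\theta)=1/(2\theta-3)$, and impose $\E_\pi[g]\le0$. Since $g/\theta=\frac23g-\frac1{3\theta}$, every posterior mean of $g$ after an inconclusive result is at most $-1/3$. Averaging posteriors under the predictive distribution of $\pi$ gives a mean of $g$ that is at most
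\[
\E_\pi\Big[-\frac1{3\theta}+\Big(1-\frac1\theta\Big)g\Big]=\frac13\E_\pi[g]\le0 .
\]
This moment restriction is preserved. The classification must therefore depend on the likelihood.

\section{Model}\label{sec:model}

\subsection{Preliminaries}

Let $\Theta$ be a Borel subset of a Polish space, and give $\Delta(\Theta)$ the weak topology. The data space $Y$ is standard Borel, and $Y$ also denotes the data. The likelihood is a probability kernel $\ell(\cdot\mid\theta)$ dominated by a $\sigma$-finite measure $\nu$. We write $\pi(f)=\int f\,d\pi$, and $f\pi$ is the measure with density $f$ with respect to $\pi$.

The reduced-form parameter is $\varphi(\theta)=\ell(\cdot\mid\theta)$, and $\Phi=\varphi(\Theta)$. We give $\Phi$ the $\sigma$-algebra generated by the functions $w_A(\phi)=\phi(A)$ for measurable $A\subseteq Y$. It is countably generated and separates points. Fix a jointly measurable, finite version $\ell_y(\phi)$ of the densities. Functions on $\Phi$ are regarded as functions on $\Theta$ through $\varphi$.

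A prior $\pi$ has reduced-form marginal $\rho_\pi=\pi\circ\varphi^{-1}$, predictive density $m_\pi(y)=\pi(\ell_y)$, and predictive distribution $\mu_\pi=m_\pi\nu$. Its posterior is $\pi_y=\ell_y\pi/m_\pi(y)$ whenever $0<m_\pi(y)<\infty$. The same notation applies to priors on $\Phi$.

\subsection{Robust Bayesian Analysis}

A \emph{prior set} is a nonempty, closed, convex $\Pi\subseteq\Delta(\Theta)$. Its reduced-form set is $R=\{\rho_\pi:\pi\in\Pi\}$, and its posterior sets are $\Pi_y=\{\pi_y:\pi\in\Pi,\ 0<m_\pi(y)<\infty\}$. It is \emph{consistent} if $\mu_\pi$ is the same for all $\pi\in\Pi$. Define
\[
\Pi^*=\Big\{\int\eta_y\,\mu_\pi(dy):\ \pi\in\Pi,\ \eta\text{ is a kernel with }\eta_y\in\Pi_y\text{ for $\mu_\pi$-a.e.\ }y\Big\}.
\]
These are the $\Theta$-marginals of the rectangular hull that represents conditional $\Gamma$-minimax ex ante \citep[Appendix~A]{Lim}. Taking $\eta_y=\pi_y$ shows that $\Pi\subseteq\Pi^*$.

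\begin{definition}[Aumann Plausibility]
The set $\Pi$ is Aumann plausible if $\Pi^*=\Pi$. The same definition applies to any set of priors on $\Phi$.
\end{definition}

For consistent sets this is Lim's definition. In general, separation and measurable selection show that a prior set is Aumann plausible exactly when
\[
\sup_{\pi\in\Pi}\int\sup_{\eta\in\Pi_y}\eta(f)\,\mu_\pi(dy)=\sup_{\pi\in\Pi}\pi(f)\qquad\text{for all }f\in C_b(\Theta).
\]
That is, the prospect of seeing the data does not change the value of any fixed action. In particular, nothing changes if $\Pi_y$ is replaced by its closure.

\subsection{Partial Identification}

Let $\Delta(\phi)$ be the set of priors concentrated on the identified set $\varphi^{-1}(\phi)$. A \emph{conditional correspondence} is a correspondence $\bP:\Phi\rightrightarrows\Delta(\Theta)$ with measurable graph such that each $\bP(\phi)$ is a convex, relatively closed, possibly empty subset of $\Delta(\phi)$. A $\rho$-\emph{selection} of $\bP$ is a kernel $q$ with $q_\phi\in\bP(\phi)$ for $\rho$-a.e.\ $\phi$. We write $\rho\otimes q=\int q_\phi\,\rho(d\phi)$. The Aumann expectation $\E_\rho[\bP]$ is the set of all $\rho\otimes q$ with $q$ a $\rho$-selection.

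\begin{definition}[Partially Identified Set]\label{def:PI}
A prior set $\Pi$ with reduced-form set $R$ is partially identified by $(R,\Phi)$ if, for every $\rho\in R$, there is a conditional correspondence $\bP$ with
\begin{equation}\label{eq:PI}
\{\pi\in\Pi:\rho_\pi\ll\rho\}=\bigcup_{\rho'\in R,\ \rho'\ll\rho}\E_{\rho'}[\bP].
\end{equation}
\end{definition}

If one member of $R$ dominates the others, as happens when $\Phi$ is countable, the definition says that $\Pi=\bigcup_{\rho\in R}\E_\rho[\bP]$ for a single $\bP$. For $R=\{\rho\}$ it is the partially identified ambiguity of \cite{Lim}.

\section{Theoretical Results}\label{sec:results}

\subsection{Passing to the Reduced Form}

The first theorem places no condition on the likelihood or the prior set beyond those of Section~\ref{sec:model}.

\begin{theorem}\label{thm:reduction}
For a prior set $\Pi$ with reduced-form set $R$, the following are equivalent:
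\begin{enumerate}
\item $\Pi$ is Aumann plausible.
\item $\Pi$ is partially identified by $(R,\Phi)$, and $R$ is Aumann plausible.
\end{enumerate}
If $\Pi$ is consistent, they hold if and only if $\Pi=\E_\rho[\bP]$ for some $\rho\in\Delta(\Phi)$ and some conditional correspondence $\bP$.
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:reduction}.
\end{proof}

The last sentence is Theorem~1 of \cite{Lim}, without compactness or continuity. The main new step in the general case is to show that the permitted conditional distributions cannot vary with the reduced-form prior. This holds even when different reduced-form priors have the same predictive distribution.

\subsection{Main Characterization}

We next determine which reduced-form sets can occur. The answer depends on one property of the likelihood.

\begin{definition}[Nondegeneracy]
The likelihood is nondegenerate if, for any three distinct members of $\Phi$ with densities $l_1,l_2,l_3$, the equations
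\begin{equation}\label{eq:nondeg}
a_1l_2l_3+a_2l_1l_3+a_3l_1l_2=0\quad\nu\text{-a.e.},\qquad a_1+a_2+a_3=0
\end{equation}
force the constants $a_1,a_2,a_3$ to vanish.
\end{definition}

\begin{lemma}\label{lem:positive}
If the sampling distributions are mutually absolutely continuous, then the likelihood is nondegenerate.
\end{lemma}
\begin{proof}
See Appendix~\ref{pf:small}.
\end{proof}

This covers Gaussian models and all other exponential families. The condition also allows supports to vary.

\begin{example}
Let the data be uniform on $[0,\phi]$, and take $\phi_1<\phi_2<\phi_3$. On $(\phi_1,\phi_2]$, equation \eqref{eq:nondeg} gives $a_1=0$. On $[0,\phi_1]$ it then gives $a_2(1/\phi_3-1/\phi_2)=0$. The model is nondegenerate. By contrast, the likelihood in Section~\ref{sec:conclusive} is degenerate, with $a=(1,-2,1)$.
\end{example}

\begin{theorem}\label{thm:main}
A prior set $\Pi$ is Aumann plausible if, for some conditional correspondence $\bP$, it has one of the following forms:
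\begin{enumerate}
\item[(i)] \emph{Known reduced form:} $\Pi=\E_\rho[\bP]$ for some $\rho\in\Delta(\Phi)$.
\item[(ii)] \emph{Unrestricted reduced form:} $\Pi=\bigcup_{\rho\in\Delta(\Phi)}\E_\rho[\bP]$.
\item[(iii)] \emph{Binary reduced form:} for some $\phi_1\ne\phi_2$ and $0\le a<b\le1$,
\[
\Pi=\{tq_1+(1-t)q_2:\ t\in[a,b],\ q_1\in\bP(\phi_1),\ q_2\in\bP(\phi_2)\}.
\]
\end{enumerate}
These are the only Aumann plausible prior sets if and only if the likelihood is nondegenerate.
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:main}.
\end{proof}

In (ii), the DM can exclude a value of $\phi$ by making $\bP(\phi)$ empty, but she cannot restrict the relative probabilities of the remaining values.

The proof studies the cone of directions in which a prior can move within $\Pi$. The law of total covariance splits each direction into a part explained by the data and parts left unexplained on given events. Aumann plausibility keeps each part in the cone. This forces the operators that perform the splitting to commute, except along directions in which the prior can move both ways. Under nondegeneracy the operators have no common proper invariant subspace. With three or more reduced-form values, a prior that can move in one reduced-form direction can therefore move in all of them.

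\subsection{Finitely Many Identified Sets}

Suppose that $\Phi$ is finite, and allow any likelihood. Call a nonempty $S\subseteq\Phi$ a \emph{module} if, for $\nu$-a.e.\ $y$, the vector $\ell_y$ is constant on $S$ or vanishes outside $S$. Thus the data discriminate within $S$ only when they rule out everything else. Singletons and $\Phi$ are modules. We consider two kinds of restriction.
\begin{enumerate}
\item A \emph{block restriction} is a set $\{\rho\in\Delta(\Phi):\rho(S_j)=p_j\rho(S),\ j=1,\dots,J\}$. Here $p$ is a probability vector, and $S_1,\dots,S_J$ are disjoint modules whose union $S$ is a module.
\item A \emph{compatible half-space} is a set $\{\rho\in\Delta(\Phi):\rho(g)\le0\}$. Here $g\in\R^\Phi$ takes both signs, and the vectors $\ell_y$, $g$ and $\ell_yg$ are linearly dependent for $\nu$-a.e.\ $y$.
\end{enumerate}
If $g$ and $\ell_y$ have no zeros, the dependence says that $1/\ell_y$ is an affine function of $1/g$, as in Section~\ref{sec:conclusive}.

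\begin{theorem}\label{thm:finite}
Suppose that $\Phi$ is finite, and delete the points to which every member of $R$ gives probability zero. The following are equivalent:
\begin{enumerate}
\item $\Pi$ is Aumann plausible.
\item $\Pi=\bigcup_{\rho\in R}\E_\rho[\bP]$ for some conditional correspondence $\bP$, and $R$ is the intersection of a family of block restrictions and compatible half-spaces.
\end{enumerate}
The family may be infinite, or empty, in which case $R=\Delta(\Phi)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{pf:finite}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Aumann Plausibility and Learning}

Theorem~\ref{thm:main} shows that a known reduced form is not necessary for Aumann plausibility. However, the main alternative to it is of little use for inference.

\begin{corollary}\label{cor:learning}
Suppose that $\ell_y(\phi)>0$ for all $y$ and $\phi$. Let $\Pi$ be an Aumann plausible prior set that is not concentrated on two identified sets. Then either $\Pi=\E_\rho[\bP]$ for some $\rho$ and $\bP$, or the closure of $\Pi_y$ equals $\Pi$ for every $y$.
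\end{corollary}
\begin{proof}
See Appendix~\ref{pf:small}.
\end{proof}

In the second case, the conditional $\Gamma$-minimax actions do not depend on the data. The normative argument of \cite{Lim} thus extends to DMs who do not begin with a common predictive distribution.

\subsection{Implications for Robust Bayesian Analysis}

Assume that the likelihood is nondegenerate. Note that a set of form (ii) is closed under conditioning on reduced-form events of positive probability.

\paragraph{KL-Neighborhoods} Consider $\{\pi:D_{KL}(\pi\,\|\,\bar\pi)\le\lambda\}$ with $\lambda>0$, where $\rho_{\bar\pi}$ is not concentrated on two points. This set has neither form (i) nor form (iii). Conditioning $\bar\pi$ on $B\subseteq\Phi$ gives divergence $-\log\rho_{\bar\pi}(B)$. Aumann plausibility therefore fails whenever $0<\rho_{\bar\pi}(B)<e^{-\lambda}$ for some $B$. In particular, it fails at every radius if $\rho_{\bar\pi}$ has infinite support.

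\paragraph{$\epsilon$-Contamination} Consider $(1-\epsilon)\bar\pi+\epsilon\Delta(\Theta)$ with $0<\epsilon<1$ and $|\Phi|\ge3$. Again forms (i) and (iii) are excluded. Form (ii) would give two mutually singular members, which is impossible because both are at least $(1-\epsilon)\bar\pi$. This class is never Aumann plausible.

\medskip
Some condition on the likelihood is needed for these conclusions. If $\Theta$ is finite and the experiment reveals $\theta$ with probability $1/2$ and nothing otherwise, then every prior set is Aumann plausible.

\section{Conclusion}\label{sec:conclusion}

We have characterized Aumann plausibility without assuming a common predictive distribution. For nondegenerate likelihoods, and only for them, it amounts to a known, unrestricted or binary reduced form. With finitely many identified sets, the classification is complete for all likelihoods. It remains open to describe explicitly the Aumann plausible reduced-form sets of a degenerate likelihood with infinite $\Phi$.

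\appendix
\numberwithin{lemma}{section}

\section{Covariance Operators}\label{app:operators}

Fix $\sigma\in\Delta(\Phi)$, and let $(\phi,Y)$ have law $\sigma(d\phi)\ell(dy\mid\phi)$. On $L^2(\sigma)$ define
\[
B_Af=\E\big[\1_A(Y)\,(f-\E[f\mid Y])\mid\phi\big],\qquad Qf=\E\big[\E[f\mid Y]\mid\phi\big].
\]
Write $\Cov_y$ and $\Var_y$ for moments under the posterior $\sigma_y$. Then
\[
\ip{B_Af}{g}=\int_A\Cov_y(f,g)\,\mu_\sigma(dy),\qquad \ip{Qf}{g}=\int\sigma_y(f)\sigma_y(g)\,\mu_\sigma(dy).
\]
These operators are self-adjoint and positive semidefinite, and $B_A+B_{A^c}+Q=I$. In particular $Q=I-B_Y$. They preserve $H=\{f\in L^2(\sigma):\sigma(f)=0\}$, and $B_A1=0$.

A closed subspace of $H$ is \emph{invariant} if every $B_A$ preserves it. Its orthogonal complement is then invariant, and its orthogonal projection commutes with every $B_A$. A nonzero invariant subspace is \emph{irreducible} if it has no nonzero proper invariant subspace. A closed convex cone in $H$ is \emph{stable} if every $B_A$ and every $I-B_A$ preserves it.

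\subsection{Stable Cones}

\begin{lemma}\label{lem:cone}
Let $T$ be a stable cone. Put $L=T\cap(-T)$ and $T_1=T\cap L^\perp$, and let $H_1$ be the closed span of $T_1$. Then $T=L+T_1$, and $L$ and $H_1$ are invariant. Moreover, $p(B_A)$ preserves $T_1$ for every continuous $p\ge0$, and the operators $B_A$ commute on $H_1$.
\end{lemma}
\begin{proof}
The decomposition and the invariance are immediate. The cone $T_1$ is stable and contains no line. The Bernstein polynomials of $p$, evaluated at $B_A$, are nonnegative combinations of the operators $B_A^j(I-B_A)^{n-j}$. They converge to $p(B_A)$, which therefore preserves $T_1$. By taking strong limits, so do the spectral projections $E=\1\{B_A>c\}$ and $I-E$.

Let $E'=\1\{B_{A'}>c'\}$ and $v\in T_1$. The vectors $(I-E)E'Ev$ and $(I-E)(I-E')Ev$ lie in $T_1$ and sum to zero, so both vanish. Hence $E'E=EE'E$ on $H_1$. The right side is self-adjoint, so $E$ and $E'$ commute on $H_1$. The same follows for $B_A$ and $B_{A'}$.
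\end{proof}

\begin{lemma}\label{lem:equal}
If $T\subseteq T'$ are stable cones and $QT'\subseteq T$, then $T=T'$.
\end{lemma}
\begin{proof}
We first show that an invariant subspace $U\subseteq\ker Q$ is zero. For $f\in U$ we have $\E[f\mid Y]=0$, so $w_Af=B_Af\in U$. Since $U\subseteq H$, it follows that $f$ is orthogonal to every polynomial in the functions $w_A$. These polynomials are dense in $L^2(\sigma)$ by the monotone class theorem, so $f=0$.

Write $T=L+T_1$ and $T'=L'+T_1'$ as in Lemma~\ref{lem:cone}. Then $L\subseteq L'$ and $QL'\subseteq L$. The invariant subspace $L'\cap L^\perp$ is thus contained in $\ker Q$, which gives $L'=L$. The operators commute on the closed span $H_1'$ of $T_1'$, so $H_1'\cap\ker Q$ is invariant and hence zero. For $v\in T_1'$, the spectral theorem now gives $(I-Q)^nv\to0$. Therefore $v=\lim_n\sum_{j<n}Q(I-Q)^jv\in T$.
\end{proof}

\subsection{Invariant Subspaces}

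\begin{lemma}\label{lem:irreducible}
If the likelihood is nondegenerate and $\sigma$ is not concentrated on two points, then $H$ is irreducible and its only stable cones are $\{0\}$ and $H$.
\end{lemma}
\begin{proof}
Let $G$ be the orthogonal projection of $L^2(\sigma)$ onto an invariant subspace of $H$, so that $G1=0$.

\emph{Step 1: an identity at each realization.} Let $\mathcal F$ be the rational span of the indicators of a countable generating algebra on $\Phi$. It is dense in $L^2$ of every finite measure. For every $A$ we have $\ip{B_AGf}{g}=\ip{B_Af}{Gg}$ and $\ip{B_AGf}{Gf}\le\ip{B_Af}{f}$. Hence there is a measurable set of \emph{good} $y$, of full $\mu_\sigma$-measure, on which $0<m_\sigma(y)<\infty$ and
\begin{equation}\label{eq:cov}
\Cov_y(Gf,g)=\Cov_y(f,Gg),\qquad\Var_y(Gf)\le\Var_y(f)
\end{equation}
for all $f,g\in\mathcal F$. For $\sigma$-a.e.\ $\phi$, the distribution $\ell(\cdot\mid\phi)$ is concentrated on the good set.

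Fix a good $y$, and let $D=L^2(\sigma+\sigma_y)$. The measure $\tau=\sigma\wedge\sigma_y$ is nonzero, and the triangle inequality in $L^2(\tau)$ gives
\[
|\sigma_y(f)|\,\tau(\Phi)^{1/2}\le\|f\|_{L^2(\sigma)}+\Var_y(f)^{1/2}.
\]
So $(\|f\|^2_{L^2(\sigma)}+\Var_y(f))^{1/2}$ is an equivalent norm on $D$. By density, $G$ is bounded on $D$ and \eqref{eq:cov} holds on all of $D$. By the Riesz theorem there is $\alpha_y\in L^1(\sigma)$ with $\sigma_y(Gf)=\sigma(\alpha_yf)$ for $f\in D$. Multiplying the equality in \eqref{eq:cov} by $m_\sigma(y)$ gives, for bounded $f$ and $g$,
\begin{equation}\label{eq:kernel}
C_y(f,g):=\sigma\big(\ell_y\,(g\,Gf-f\,Gg)\big)=\iint c_y(\phi,\phi')f(\phi)g(\phi')\,\sigma(d\phi)\sigma(d\phi'),
\end{equation}
where $c_y(\phi,\phi')=\alpha_y(\phi)\ell_y(\phi')-\ell_y(\phi)\alpha_y(\phi')$.

\emph{Step 2: a common kernel.} Put $d_y(\phi,\phi')=\ell_y(\phi')-\ell_y(\phi)$. Let $y$ and $z$ be good. Take bounded $f,g$ that vanish outside a set on which $\ell_y$ and $\ell_z$ are bounded. Then
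\[
C_y(f,\ell_zg)-C_y(\ell_zf,g)=\ip{Gf}{\ell_y\ell_zg}+\ip{\ell_y\ell_zf}{Gg}-\ip{G\ell_yf}{\ell_zg}-\ip{G\ell_zf}{\ell_yg}
\]
is symmetric in $y$ and $z$. By \eqref{eq:kernel}, $c_yd_z=c_zd_y$ holds $\sigma^2$-a.e.

For a.e.\ pair of distinct points, $d_y\ne0$ on a set of $y$ with positive $\mu_\sigma$-measure. Drawing independently from $\mu_\sigma$ and using Fubini's theorem, we find good $z_1,z_2,\dots$ such that, at a.e.\ such pair, some $d_{z_j}$ is nonzero. Define $k=c_{z_j}/d_{z_j}$ using the first such $j$, and $k=0$ where there is none. Then $k$ is symmetric and measurable. For every good $y$ we have $c_y=kd_y$ a.e., including on the diagonal, where both sides vanish.

The cyclic sum of $c_y(\phi_1,\phi_2)\ell_y(\phi_3)$ vanishes identically. Writing $k_{ij}=k(\phi_i,\phi_j)$ and $l_i=\ell_y(\phi_i)$, we obtain
\begin{equation}\label{eq:triple}
(k_{12}-k_{13})\,l_2l_3+(k_{23}-k_{12})\,l_1l_3+(k_{13}-k_{23})\,l_1l_2=0.
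\end{equation}
By Fubini's theorem, for $\sigma^3$-a.e.\ triple this holds for $\nu$-a.e.\ $y$.

\emph{Step 3: the kernel is constant.} Nondegeneracy gives $k_{12}=k_{13}=k_{23}$ for a.e.\ triple of distinct points. Applying this within quadruples gives $k_{12}=k_{34}$ for a.e.\ quadruple with $\phi_1\ne\phi_2$ and $\phi_3\ne\phi_4$. Hence $k$ equals a constant $\kappa$ a.e.\ off the diagonal.

Let $G'f=Gf-\kappa\sigma(f)$. Since $c_y=\kappa d_y$, equation \eqref{eq:kernel} says that $\sigma(\ell_y(g\,G'f-f\,G'g))=0$. Integrating over $y\in A$ shows that $G'$ commutes with multiplication by $w_A$. Therefore $G'p=p\,G'1=-\kappa p$ for every polynomial $p$ in the functions $w_A$. By density $G'=-\kappa I$, so $G$ is scalar on $H$. Thus $H$ is irreducible.

Finally, let $T$ be a stable cone other than $\{0\}$ and $H$. In Lemma~\ref{lem:cone} we must have $L=\{0\}$ and $H_1=H$, so the $B_A$ commute on $H$. Their spectral projections then have invariant ranges, so every $B_A$ is scalar on $H$. This contradicts irreducibility, because $\dim H\ge2$.
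\end{proof}

\begin{lemma}\label{lem:finite}
Let $\Phi$ be finite, let $\sigma$ have full support, and let $U\subseteq H$ be irreducible with $\dim U\ge2$. There are disjoint modules $S_1,\dots,S_J$, whose union $S$ is a module, such that $U$ consists of all $f\in H$ that vanish outside $S$ and are constant on each $S_j$.
\end{lemma}
\begin{proof}
Let $b_yf=\ell_y(f-\sigma_y(f))$, with $b_y=0$ if $\ell_y=0$. Then $B_A=\int_Ab_y\,\nu(dy)$, so a subspace is invariant exactly when a.e.\ $b_y$ preserves it. We suppress null sets of $y$. The $b_y$ do not all commute on $U$, since commuting self-adjoint operators have a common eigenvector.

\emph{Step 1: finding the blocks.} For a module $S$, let $H(S)$ be the members of $H$ that vanish outside $S$. Its orthogonal complement in $H$ consists of the members that are constant on $S$. If $\ell_y$ vanishes outside $S$, then $b_y$ preserves $H(S)$ and is zero on the complement. Otherwise $\ell_y$ is constant on $S$, and $b_y$ is scalar on $H(S)$. So $H(S)$ is invariant. The projections onto $H(S)$ and its complement are each zero or injective on $U$. If both were injective, every $b_y$ would be scalar on $U$. Hence $U\subseteq H(S)$ or $U\perp H(S)$.

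Choose a minimal module $S$ with $U\subseteq H(S)$, and let $S_1,\dots,S_J$ be the maximal modules properly contained in $S$. They cover $S$, and members of $U$ are constant on each of them. They are also disjoint. Indeed, a union of two intersecting modules is a module, so two intersecting $S_j$ would cover $S$ and force $U=\{0\}$. Thus $U$ is contained in the space $V$ described in the statement, and $J\ge3$.

Identify $V$ with the mean-zero functions on $[J]=\{1,\dots,J\}$ under $\tau_j=\sigma(S_j)/\sigma(S)$. Call $y$ \emph{active} if the support of $\ell_y$ lies in $S$ but in no single $S_j$. For inactive $y$, the operator $b_y$ is scalar on $V$. For active $y$, the vector $\ell_y$ has a constant value $l_j(y)$ on each $S_j$, and
\[
b_yf=l\,\big(f-\tau(lf)/\tau(l)\big)\qquad\text{on }V.
\]
Put $l(y)=0$ for inactive $y$.

Given $M\subseteq[J]$, call $m\notin M$ \emph{indifferent} to $M$ if $l_ml_i$, as a function of $y$, is the same for all $i\in M$. If every $m\notin M$ is indifferent to $M$, then $\bigcup_{i\in M}S_i$ is a module. By maximality of the $S_j$,
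\begin{equation}\label{eq:prime}
\text{if }2\le|M|<J,\text{ then some }m\notin M\text{ is not indifferent to }M.
\end{equation}

Write the orthogonal projection of $L^2(\tau)$ onto $U$ as $(Gf)_j=\sum_ik_{ij}f_i\tau_i$, with $k$ symmetric. For active $y$, commutation with $b_y$ gives $k_{ij}(l_j-l_i)=\alpha_il_j-l_i\alpha_j$, where $\alpha=Gl/\tau(l)$. Hence \eqref{eq:triple} holds for every triple of distinct indices. If $k$ equals a constant $\kappa$ off the diagonal, then $f\mapsto Gf-\kappa\tau(f)$ is diagonal and sends $1$ to $-\kappa$. In that case $G$ is scalar on $V$, and $U=V$ as required. Suppose from now on that $k$ is not constant off the diagonal. We derive a contradiction.

\emph{Step 2: there is no cluster.} A \emph{cluster} is a set $M$ with $2\le|M|<J$ such that, for each $m\notin M$, the value $k_{im}=:k_{Mm}$ is the same for all $i\in M$. For $i,j$ in a cluster $M$ and $m\notin M$, equation \eqref{eq:triple} becomes
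\[
(k_{ij}-k_{Mm})\,l_m(l_j-l_i)=0.
\]
Let $\mathcal G_c$ be the graph on $[J]$ with edges $\{i,j\}$ such that $k_{ij}\ne c$. The display shows that $m$ is indifferent to $M$ whenever the subgraph of $\mathcal G_{k_{Mm}}$ induced on $M$ is connected. It follows that every $\mathcal G_c$ is connected. Otherwise, since $\mathcal G_c$ has an edge, one of its components would be a cluster violating \eqref{eq:prime}.

Suppose that a cluster exists, and let $M$ be a maximal one. Let $M_1$ contain the indices outside $M$ that are indifferent to it, and let $M_0$ contain the other indices outside $M$. By \eqref{eq:prime}, $M_0$ is nonempty. For $m\in M_0$, $m'\in M_1$ and $i,j\in M$, subtract the equations \eqref{eq:triple} for $(i,m,m')$ and $(j,m,m')$. This gives
\[
(k_{Mm'}-k_{mm'})\,l_m(l_i-l_j)=0,
\]
so $k_{mm'}=k_{Mm'}$. If $M_1$ were nonempty, $M\cup M_0$ would be a larger cluster. Hence $M_1$ is empty, and $\mathcal G_{k_{Mm}}$ is disconnected on $M$ for every $m\notin M$.

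The complement of a disconnected graph is connected, so $\mathcal G_c$ can be disconnected on $M$ for only one $c$. Thus $k_{Mm}=c$ for all $m\notin M$. This contradicts the connectedness of $\mathcal G_c$ on $[J]$.

\emph{Step 3: the operators commute.} Let $y$ be active. By \eqref{eq:triple}, the support of $l(y)$ is either a cluster or all of $[J]$, so it is all of $[J]$. Thus $1/l(y)$ belongs to the linear space $\mathcal U$ of vectors $u$ that satisfy
\[
(k_{12}-k_{13})u_1+(k_{23}-k_{12})u_2+(k_{13}-k_{23})u_3=0
\]
and the corresponding equation for every other triple. If $u_1=u_2\ne u_3$, this equation gives $k_{13}=k_{23}$. A proper level set of $u$ with two or more elements would therefore be a cluster. So each $u\in\mathcal U$ is constant or injective, which implies $\dim\mathcal U\le2$. Choose an injective $u$ such that $\mathcal U\subseteq\operatorname{span}(1,u)$.

The equation $\sum_j\tau_j/(u_j-c)=0$ has a root $c$ in each of the $J-1$ gaps between the numbers $u_j$. The corresponding vectors $g_c=1/(u-c)$ are linearly independent by the Cauchy determinant, so they form a basis of $V$. Write $1/l(y)=s+t(u-c)$. Then $g_c=s\,lg_c+t\,l$, and $s\ne0$ because $g_c$ takes both signs. Taking $\tau$-means gives $\tau(lg_c)/\tau(l)=-t/s$, so $b_yg_c=g_c/s$. All the $b_y$ are diagonal in one basis of $V$, and hence commute on $U$. This is the desired contradiction.
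\end{proof}

\section{Omitted Proofs}

We use three standard facts.
\begin{enumerate}
\item[(F1)] By separation, $\eta\in\Pi$ if and only if $\eta(f)\le\sup_{\pi\in\Pi}\pi(f)$ for all $f\in C_b(\Theta)$. In particular, $\Pi$ contains every average of a measurable family of its members.
\item[(F2)] If a Borel subset of a product of two standard Borel spaces has nonempty sections $\mu$-a.e., then some Borel map selects from its sections $\mu$-a.e. This follows from the Jankov--von Neumann theorem \citep[Theorem~18.1]{Kechris}.
\item[(F3)] Let $F$ be lower semicontinuous, bounded below and not identically $+\infty$ on a complete metric space. For each $\epsilon>0$ there is $w$ with $F(w)<\infty$ and $F(w')\ge F(w)-\epsilon\,d(w,w')$ for all $w'$ \citep{Ekeland}.
\end{enumerate}

\subsection{Auxiliary Results}

The first lemma adapts the argument of \cite{Lim}. Its second half is the usual representation of decomposable sets \citep{HU}.

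\begin{lemma}\label{lem:slice}
Let $\Pi$ be Aumann plausible. For each $\rho\in R$, we have $\{\pi\in\Pi:\rho_\pi=\rho\}=\E_\rho[\bP]$ for some conditional correspondence $\bP$. If $\Pi$ is consistent, then $R$ is a singleton.
\end{lemma}
\begin{proof}
Let $\Pi'=\{\pi\in\Pi:\rho_\pi=\rho\}$, or let $\Pi'=\Pi$ in the consistent case. Let $\mathcal W$ be the set of measurable $w:\Phi\to[0,1]$ such that $w\pi+(1-w)\pi'\in\Pi'$ for all $\pi,\pi'\in\Pi'$. Averaging $\pi_y$ on $A$ and $\pi'_y$ off $A$ under the common predictive distribution shows that $w_A\in\mathcal W$. The set $\mathcal W$ contains the constants in $[0,1]$. It is closed under pointwise limits and under $(w,u,v)\mapsto wu+(1-w)v$.

Bernstein polynomials in $w_A$ are built from constants by iterating this operation. Hence $p(w_A)\in\mathcal W$ for continuous $p:[0,1]\to[0,1]$, and so $\1\{w_A>c\}\in\mathcal W$. The sets whose indicators lie in $\mathcal W$ form a $\sigma$-algebra. Therefore $\1_B\in\mathcal W$ for every measurable $B\subseteq\Phi$. Since $\1_B\pi+\1_{B^c}\pi'$ has mass one, $\rho_\pi(B)=\rho_{\pi'}(B)$. This proves the last claim.

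Let $\mathcal C$ be the set of conditional kernels $\pi(\cdot\mid\phi)$ with $\pi\in\Pi'$. It is convex and closed under pasting along finite partitions of $\Phi$. It is also closed under pasting along countable partitions, since $\Pi'$ is closed in total variation. Choose a countable family $\{q^n\}\subseteq\mathcal C$ that is dense for convergence in $\rho$-probability and closed under rational convex combinations. Put $\bP(\phi)=\Delta(\phi)\cap\overline{\{q^n_\phi:n\ge1\}}$. This is a conditional correspondence, and every member of $\mathcal C$ is a $\rho$-selection of it.

Conversely, let $q$ be a $\rho$-selection. At each $\phi$, use the first $q^n$ for which $q^n_\phi$ is within $1/j$ of $q_\phi$, in a metric for weak convergence. This gives members of $\mathcal C$ that converge a.e.\ to $q$ as $j\to\infty$. Since $\Pi$ is closed, it contains $\rho\otimes q$, whose marginal is $\rho$.
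\end{proof}

\begin{lemma}\label{lem:tangent}
Let $\Pi$ be Aumann plausible, let $\hat\pi\in\Pi$, and put $\sigma=\rho_{\hat\pi}$. The following closed convex cones in $H$ are stable and equal:
\begin{align*}
T&=\operatorname{cl}\{t(v-1):t\ge0,\ v\in L^2(\sigma),\ v\hat\pi\in\Pi\},\\
T'&=\operatorname{cl}\{t(v-1):t\ge0,\ v\in L^2(\sigma),\ v\sigma\in R\}.
\end{align*}
\end{lemma}
\begin{proof}
Clearly $T\subseteq T'$. Let $\pi'\in\Pi$ have marginal $v\sigma$ with $v\in L^2(\sigma)$. Its predictive distribution is $\E[v\mid Y]\mu_\sigma$. Averaging $\hat\pi_y$ under it gives $(Qv)\hat\pi\in\Pi$. Hence $Q(v-1)\in T$, and so $QT'\subseteq T$.

For $0<t\le1/2$, average under $\mu_\sigma$ the posteriors of $(1-t)\hat\pi+t\pi'$ on $A$ and those of $\hat\pi$ off $A$. The result belongs to $\Pi$ and has marginal $(1+tf_t)\sigma$, where
\[
f_t=\E\Big[\1_A(Y)\,\frac{v-\E[v\mid Y]}{1-t+t\,\E[v\mid Y]}\ \Big|\ \phi\Big].
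\]
If $\pi'=v\hat\pi$, the result is $(1+tf_t)\hat\pi$. The denominator is at least $1/2$, so $f_t\to B_A(v-1)$ in $L^2(\sigma)$ as $t\to0$. Thus $B_A$ preserves both cones. So does $I-B_A=B_{A^c}+Q$. Lemma~\ref{lem:equal} now gives $T=T'$.
\end{proof}

\begin{lemma}\label{lem:reweight}
Let $\Pi$ be Aumann plausible, let $\pi\in\Pi$, and put $\rho=\rho_\pi$. Let $b$ be a probability density with respect to $\rho$ that is bounded and bounded away from zero. Then $b\pi\in\Pi$ under either of the following conditions:
\begin{enumerate}
\item[(a)] $b\rho\in R$.
\item[(b)] The likelihood is nondegenerate, $\rho$ is not concentrated on two points, and $R$ contains some $b'\rho\ne\rho$ with $b'$ bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $C=\{w\in L^1(\rho):w\pi\in\Pi\}$ is closed and convex, and it contains $1$. On $C$, the divergence $F(w)=\int b\log(b/w)\,d\rho$ is nonnegative and lower semicontinuous, and $F(1)<\infty$. Fix $\epsilon>0$ and take $w\in C$ as in (F3). Since $F(w)<\infty$, we have $w>0$ a.e. For $w'\in C$ and $0<t\le1/2$, comparing $w$ with $w+t(w'-w)$ gives
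\[
\int b\,\frac{\log(1+t(w'/w-1))}{t}\,d\rho\le\epsilon\|w'-w\|_{L^1(\rho)}.
\]
The integrand is bounded below and increases as $t\downarrow0$. By monotone convergence,
\begin{equation}\label{eq:foc}
\int b\,(w'/w-1)\,d\rho\le\epsilon\|w'-w\|_{L^1(\rho)}.
\end{equation}
Taking $w'=1$ shows that $1/w\in L^1(\rho)$.

Put $\hat\pi=w\pi$ and $\sigma=w\rho$, and let $T=T'$ be the cone from Lemma~\ref{lem:tangent}. Any bounded function divided by $w$ lies in $L^2(\sigma)$. In particular, $g=b/w-1\in H$. If $v\in L^2(\sigma)$ and $v\hat\pi\in\Pi$, then \eqref{eq:foc} with $w'=vw$ gives
\[
\ip{g}{v-1}\le\epsilon\|v-1\|_{L^1(\sigma)}\le\epsilon\|v-1\|_H.
\]
Hence $\ip gf\le\epsilon\|f\|_H$ for all $f\in T$.

Under (a), $g\in T'$ by definition. Under (b), $T'$ contains the distinct vectors $1/w-1$ and $b'/w-1$, so $T'=H$ by Lemma~\ref{lem:irreducible}. In either case $g\in T$, and therefore $\|b-w\|_{L^1(\rho)}\le\|g\|_H\le\epsilon$. Since $\epsilon$ is arbitrary and $C$ is closed, $b\in C$.
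\end{proof}

\begin{lemma}\label{lem:restrictions}
If $\Phi$ is finite, every compatible half-space and every block restriction is Aumann plausible. So is every intersection of such sets.
\end{lemma}
\begin{proof}
Let $g$ define a compatible half-space. Since $g$ takes both signs, it is not proportional to a nonzero $\ell_y$. Thus $\ell_yg=\kappa_y\ell_y+c_yg$ for a.e.\ $y$, where we set $\kappa_y=c_y=0$ if $\ell_y=0$. Choose $\sigma$ of full support with $\sigma(g)=0$. For $\ell_y\neq0$, integrating the identity against $\sigma$ and $g\sigma$ gives
\[
\kappa_y=\sigma_y(g),\qquad c_y\,\sigma(g^2)=m_\sigma(y)\Var_y(g).
\]
So $c_y\ge0$, and $\bar c=\int c_y\,\nu(dy)\le1$ by the law of total variance. For any $\rho'$ in the half-space, $\rho'_y(g)=\kappa_y+c_y\rho'(g)/m_{\rho'}(y)\le\kappa_y$. Also $\int\kappa_y\ell_y\,\nu(dy)=(1-\bar c)g$. For $\rho$ in the half-space, we conclude that $\int\kappa_y\,\mu_\rho(dy)=(1-\bar c)\rho(g)\le0$. This is Aumann plausibility.

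For a block restriction, consider the number $\rho'_y(S_j)-p_j\rho'_y(S)$, where $\rho'$ satisfies the restriction and $m_{\rho'}(y)>0$. For a.e.\ $y$, it does not depend on $\rho'$. Indeed, if $\ell_y$ is constant on $S$, the number is zero. If $\ell_y$ vanishes outside one $S_i$, the posterior gives $S_i$ probability one. In the remaining case, $\ell_y$ vanishes outside $S$ and is constant on each block, so $p$ and $\ell_y$ determine the posterior probabilities of the blocks. We may therefore compute the $\mu_\rho$-average of this number using $\rho'=\rho$, which gives zero.

The last claim holds because the map $R\mapsto R^*$ preserves inclusion.
\end{proof}

This lemma also applies to priors concentrated on a finite subset of an arbitrary $\Phi$, by restricting the likelihood to that subset.

\subsection{Proof of Theorem~\ref{thm:reduction}}\label{pf:reduction}

($1\Rightarrow2$) Let $\pi,\pi'\in\Pi$ have marginals $\rho,\rho'$ with $\rho'\ll\rho$. We claim that
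\begin{equation}\label{eq:swap}
\rho'\otimes\pi(\cdot\mid\phi)\in\Pi.
\end{equation}
For $0<\epsilon<1$, put $\pi^\epsilon=(1-\epsilon)\pi+\epsilon\pi'$. Its marginal is equivalent to $\rho$. Its conditionals converge in total variation to those of $\pi$, $\rho$-a.e., as $\epsilon\to0$. They converge to those of $\pi'$, $\rho'$-a.e., as $\epsilon\to1$. The measure $\epsilon\rho+(1-\epsilon)\rho'\in R$ has a density with respect to $\rho_{\pi^\epsilon}$ that is bounded and bounded away from zero. Lemma~\ref{lem:reweight}(a) gives $(\epsilon\rho+(1-\epsilon)\rho')\otimes\pi^\epsilon(\cdot\mid\phi)\in\Pi$. Letting $\epsilon\to0$ proves \eqref{eq:swap}.

Fix $\rho\in R$, take $\bP$ from Lemma~\ref{lem:slice}, and let $\rho'\in R$ satisfy $\rho'\ll\rho$. Any $\rho'$-selection of $\bP$ can be modified on $\{d\rho'/d\rho=0\}$ to become a $\rho$-selection. Hence \eqref{eq:swap} gives $\E_{\rho'}[\bP]\subseteq\Pi$. Conversely, let $\pi'\in\Pi$ have marginal $\rho'$, and define $\pi^\epsilon$ using any $\pi\in\Pi$ with marginal $\rho$. By \eqref{eq:swap}, $\rho\otimes\pi^\epsilon(\cdot\mid\phi)\in\Pi$, so $\pi^\epsilon(\cdot\mid\phi)$ is a $\rho$-selection. Letting $\epsilon\to1$ along a sequence shows that $\pi'\in\E_{\rho'}[\bP]$. This proves \eqref{eq:PI}.

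By (F2), any measurable selection of the reduced-form posterior sets is a.e.\ the marginal of a measurable selection of the sets $\Pi_y$. Every member of $R^*$ is therefore the marginal of a member of $\Pi^*=\Pi$. Thus $R^*=R$.

($2\Rightarrow1$) Let $\pi^*=\int\eta_y\,\mu(dy)\in\Pi^*$. Its marginal $\rho^*$ lies in $R^*=R$. By (F2), there is a measurable family $\pi^y\in\Pi$ such that $\eta_y$ is the posterior of $\pi^y$ at $y$, for $\mu$-a.e.\ $y$. Let $\Lambda(dy,d\theta)=\mu(dy)\pi^y(d\theta)$. Its $\Theta$-marginal belongs to $\Pi$ by (F1), and has some reduced-form marginal $\bar\rho\in R$. The prior $\pi^*$ is the $\Theta$-marginal of $\omega\Lambda$, where $\omega(y,\phi)=\ell_y(\phi)/m_{\pi^y}(y)$. In particular, $\rho^*\ll\bar\rho$.

Take $\bP$ satisfying \eqref{eq:PI} at $\bar\rho$, and fix $f\in C_b(\Theta)$. Let $h(\phi)$ be the $\bar\rho$-essential supremum of $q_\phi(f)$ over all $\bar\rho$-selections $q$. Selections can be pasted, so there are selections $q^n$ with $q^n_\phi(f)\uparrow h(\phi)$ a.e.

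If $\mu(A)>0$, the prior $\mu(A)^{-1}\int_A\pi^y\mu(dy)$ belongs to $\Pi$, and its marginal is absolutely continuous with respect to $\bar\rho$. By \eqref{eq:PI}, its conditional mean of $f$ is at most $h$, a.e.\ under its marginal. Hence
\[
\int\1_A(y)\1_B(\varphi(\theta))\,(f-h)\,d\Lambda\le0\qquad\text{for all measurable }A\subseteq Y,\ B\subseteq\Phi.
\]
A finite signed measure on $Y\times\Phi$ that is nonpositive on rectangles is nonpositive. So $\int\omega(f-h)\,d\Lambda\le0$, and
\[
\pi^*(f)\le\rho^*(h)=\lim_n(\rho^*\otimes q^n)(f)\le\sup_{\pi\in\Pi}\pi(f).
\]
The last inequality uses \eqref{eq:PI}. By (F1), $\pi^*\in\Pi$.

The statement about consistent sets follows from Lemma~\ref{lem:slice} and the fact that singletons are Aumann plausible. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}\label{pf:main}

\emph{The three forms are Aumann plausible.} Form (i) is covered by Theorem~\ref{thm:reduction}. In form (ii), the posterior of $\rho\otimes q$ is $\rho_y\otimes q$, so $\Pi_y\subseteq\Pi$, and (F1) applies. In form (iii), $R$ is an intersection of at most two half-spaces in $\Delta(\{\phi_1,\phi_2\})$. They are compatible, because any three vectors in $\R^2$ are dependent. Lemma~\ref{lem:restrictions} and Theorem~\ref{thm:reduction} apply.

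\emph{There are no others under nondegeneracy.} Let $\Pi$ be Aumann plausible. If $R$ is a singleton, Theorem~\ref{thm:reduction} gives form (i). Suppose next that $R$ is not a singleton but is concentrated on two points. Theorem~\ref{thm:reduction} gives $\Pi=\bigcup_{\rho\in R}\E_\rho[\bP]$. Fixing $q_i\in\bP(\phi_i)$, we see that $R=\{\rho\in\Delta(\{\phi_1,\phi_2\}):\rho\otimes q\in\Pi\}$ is a closed segment. This is form (iii).

In the remaining case, choose $\pi^1,\pi^2\in\Pi$ with different marginals. By convexity, we can also choose $\pi^3\in\Pi$ whose marginal is not concentrated on two points. For $\pi\in\Pi$ and $0<\epsilon<1/3$, the prior
\[
\pi^\epsilon=(1-3\epsilon)\pi+\epsilon(\pi^1+\pi^2+\pi^3)
\]
satisfies condition (b) of Lemma~\ref{lem:reweight}. Let $B\subseteq\Phi$ have $\rho_\pi(B)>0$. Taking $b$ proportional to $\1_B+\delta$ and letting $\delta\to0$ shows that $\pi^\epsilon(\cdot\mid B)\in\Pi$. Letting $\epsilon\to0$ gives $\pi(\cdot\mid B)\in\Pi$.

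Now condition on the cells of an increasing sequence of finite partitions that generates the $\sigma$-algebra of $\Phi$. Apply martingale convergence to a countable convergence-determining family in $C_b(\Theta)$. For $\rho_\pi$-a.e.\ $\phi$, the conditioned priors converge weakly to $\pi(\cdot\mid\phi)$, which thus belongs to $\Pi$. With $\bP(\phi)=\Pi\cap\Delta(\phi)$, we obtain $\Pi\subseteq\bigcup_{\rho\in\Delta(\Phi)}\E_\rho[\bP]$. The reverse inclusion is (F1). This is form (ii).

\emph{There are others under degeneracy.} Suppose that \eqref{eq:nondeg} holds for $\phi_1,\phi_2,\phi_3$ and some $a\ne0$. Choose $u\in\R^3$ with $u_3-u_2=a_1$, $u_1-u_3=a_2$ and $u_2-u_1=a_3$. After adding a constant, $u$ takes both signs and has no zero entry. Put $g=1/u$. Direct expansion gives
\[
\det[\,l,\ g,\ lg\,]=g_1g_2g_3\,(a_1l_2l_3+a_2l_1l_3+a_3l_1l_2)=0\qquad\nu\text{-a.e.}
\]
Choose $\theta_i\in\varphi^{-1}(\phi_i)$. By Lemma~\ref{lem:restrictions}, the prior set
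\[
\Pi=\{\pi\in\Delta(\{\theta_1,\theta_2,\theta_3\}):\pi(g)\le0\}
\]
is Aumann plausible. Its reduced-form set is two-dimensional, which excludes forms (i) and (iii). It contains a prior charging all three points, but it omits $\delta_{\theta_i}$ when $g_i>0$. This excludes form (ii). \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:finite}}\label{pf:finite}

($2\Rightarrow1$) This follows from Lemma~\ref{lem:restrictions} and Theorem~\ref{thm:reduction}.

($1\Rightarrow2$) By convexity, $R$ has a member of full support. Theorem~\ref{thm:reduction} gives $\Pi=\bigcup_{\rho\in R}\E_\rho[\bP]$. For a fixed selection $q$, we have $R=\{\rho:\rho\otimes q\in\Pi\}$, so $R$ is compact. Let $\hat R$ be the intersection of all block restrictions and compatible half-spaces that contain $R$. Distributions of full support are dense in $\hat R$. It therefore suffices to show that each such $\rho_1\in\hat R$ belongs to $R$.

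Let $\sigma$ minimize $D_{KL}(\rho_1\,\|\,\cdot)$ over $R$. It has full support. The first-order condition says that $g=\rho_1/\sigma-1$ belongs to
\[
N=\{f\in H:\rho(f)\le0\text{ for all }\rho\in R\}.
\]
This is the polar of the stable cone $T'$ in Lemma~\ref{lem:tangent}, so it is stable by self-adjointness. Write $N=L+N_1$ as in Lemma~\ref{lem:cone}.

The operators commute on the span of $N_1$. The projections onto their joint eigenspaces there are finite products of operators $p(B_A)$ with $p\ge0$, so they preserve $N_1$. Also, $L$ is an orthogonal sum of irreducible subspaces. Consequently, $g$ is a finite sum of vectors $f$ of two types.

In the first type, $f\in N$ is a joint eigenvector. It takes both signs because $\sigma(f)=0$. Since $B_Af\in\R f$ for every $A$, we have $\ell_y(f-\sigma_y(f))\in\R f$ for $\mu_\sigma$-a.e.\ $y$, and $\ell_y=0$ for $\nu$-almost all other $y$. So $f$ defines a compatible half-space containing $R$, and $\rho_1(f)\le0$.

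In the second type, $f$ lies in an irreducible $U\subseteq L$ with $\dim U\ge2$. By Lemma~\ref{lem:finite}, the distributions that integrate every member of $U$ to zero form a block restriction, with $p_j=\sigma(S_j)/\sigma(S)$. It contains $R$ because $U\subseteq N\cap(-N)$. So $\rho_1(f)=0$.

Summing gives $\rho_1(g)\le0$. But $\rho_1(g)=\sigma(g^2)$, so $g=0$ and $\rho_1=\sigma\in R$. \hfill$\blacksquare$

\subsection{Proofs of Lemma~\ref{lem:positive} and Corollary~\ref{cor:learning}}\label{pf:small}

For the lemma, suppose that \eqref{eq:nondeg} holds with $a\ne0$. After relabeling and rescaling, $a_3=-1$, $a_1,a_2\ge0$ and $a_1+a_2=1$. On the common support, $l_3$ is then the weighted harmonic mean of $l_1$ and $l_2$. Hence $l_3\le a_1l_1+a_2l_2$. Both sides integrate to one, so equality holds a.e. If $a_1a_2>0$, this forces $l_1=l_2$. Otherwise $l_3$ equals $l_1$ or $l_2$. Either conclusion contradicts distinctness.

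For the corollary, Lemma~\ref{lem:positive} and Theorem~\ref{thm:main} leave only forms (i) and (ii). In form (ii), $\Pi_y\subseteq\Pi$. Given $\pi\in\Pi$, let $D_n=\{\phi:1/n\le\ell_y(\phi)\le n\}$. For large $n$, the prior proportional to $(\1_{D_n}/\ell_y)\pi$ belongs to $\Pi$. Its posterior at $y$ is $\pi(\cdot\mid D_n)$, which converges to $\pi$. \hfill$\blacksquare$

\end{document}
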